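# Singular integral operators of convolution type between arbitrary Fock spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Li, Shen, Wick and Yan characterized the entire functions $\varphi$ for which the operator $S_\varphi$ with kernel $e^{z\cdot\bar\omega}\varphi(z-\bar\omega)$ is bounded on the Fock space $F^2_1(\mathbb C^n)$. We solve this problem, with equivalence of norms, for every pair $F^p_\alpha\to F^q_\beta$ with $0<p,q\le\infty$ and $\alpha,\beta>0$. We also give a criterion on Fock–Sobolev spaces, answering a question of Thangavelu. Both results follow from one theorem on kernels that are a Gaussian times an entire function of a linear map.

## 1. Introduction

Write $z\cdot u=\sum z_ju_j$, $z^2=z\cdot z$, $e_u(z)=e^{z\cdot u}$ and $d\lambda(\omega)=\pi^{-n}e^{-|\omega|^2}d\omega$. A *weight* is a positive continuous function on $\mathbb C^n$ with $v(z+h)\le C(1+|h|)^Cv(z)$. The space $F^p_{\alpha,v}$ consists of the entire $f$ for which $\|vfe^{-\alpha|z|^2/2}\|_{L^p(\mathbb C^n)}$ is finite. We omit $v$ when $v=1$.

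For $K$ entire on $\mathbb C^{2n}$ put
$$T_Kf(z)=\lim_{R\to\infty}\int_{|\omega|<R}K(z,\bar\omega)f(\omega)\,d\lambda(\omega).\tag{1}$$
This is the ordinary integral whenever that converges absolutely. We call $T_K$ *bounded* if the limit exists for all $z$ and all $f$ in the source space and the norm inequality holds. By Lemma 6, this is equivalent to the inequality on the span of the $e_u$.

For entire $\varphi$, let $S_\varphi=T_K$ with $K(z,u)=e^{z\cdot u}\varphi(z-u)$.

### Known results

Zhu [15] asked when $S_\varphi$ is bounded on $F^2_1$. Cao, Li, Shen, Wick and Yan [1] proved that this happens exactly when
$$\varphi(z)=(2/\pi)^{n/2}\int_{\mathbb R^n}m(x)e^{-2(x-iz/2)^2}dx\tag{2}$$
with $m\in L^\infty$, and that then $\|S_\varphi\|=\|m\|_\infty$. They also asked about the spaces $\mathscr F^p=F^p_{2/p}$ of entire functions in $L^p(d\lambda)$, and showed that the Hilbert transform fails there for $1\le p<2$.

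Wick and Wu [14] and Cao, He, Li and Shen [2] extended the theorem to Fock–Sobolev spaces, where $m$ must be a multiplier of a Gauss–Sobolev or Hermite–Sobolev space. Thangavelu [12] simplified the proofs. He noted that no description of these multipliers was known for fractional orders, and asked for sharp conditions for boundedness. See [9] for polyanalytic versions.

The Bargmann transform identifies $F^p_1$ with a modulation space. For exponents at least $1$, Feichtinger and Narimani [5] described the Fourier multipliers between modulation spaces as uniformly local Lebesgue space multipliers.

Related kernels have been treated class by class: Hankel forms [7, 3], weighted composition operators [13], and Gaussian kernels on $\mathbb C$ [4], the last for all $p,q$ by Sang and Zhao [10].

### New results

Throughout, $0<p,q\le\infty$ and
$$1/r=\max(1/q-1/p,\,0),\qquad 1/p'=\max(1-1/p,\,0).$$
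Implicit constants never depend on $\varphi$, and an unbounded operator has infinite norm. For a function $\Phi$ on $\mathbb C^n$ put
$$\|\Phi\|_{\sigma,r}=\big\|\,\eta\mapsto\|\Phi(\cdot+i\eta)\|_{L^\sigma(\mathbb R^n)}\big\|_{L^r(\mathbb R^n)}.$$
Let $\|h\|_{M_{p,q}}$ be the $L^p\to L^q$ norm, on test functions, of the Fourier multiplier with symbol $h$.

**Theorem 1.** *Let $\varphi$ be entire and consider $S_\varphi:F^p_\alpha\to F^q_\beta$.*

**(a)** *If $\beta<\alpha$, it is bounded only for $\varphi=0$.*

**(b)** *If $\beta=\alpha\ne1$, it is bounded if and only if $\varphi=0$, or $\varphi$ is constant and $p\le q$.*

**(c)** *If $\beta>\alpha$, put $\Phi(\xi+i\eta)=|\varphi(\xi+i\eta)|\,e^{-(\mu\xi^2+\nu\eta^2)/2}$, where*
$$\mu=\frac{\beta-\alpha}{\alpha\beta+1-2\alpha},\qquad \nu=\frac{\beta-\alpha}{\alpha\beta+1+2\alpha}.$$
*Then*
$$\|S_\varphi\|\asymp\|\Phi\|_{\sigma,r},\qquad \sigma=\begin{cases}r,&\alpha\ne1,\ \beta\ne1,\\ p',&\alpha=1,\\ q,&\beta=1.\end{cases}$$
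*If $q<p$, boundedness implies compactness. If $p\le q$, a bounded $S_\varphi$ is compact exactly when $\Phi$ vanishes at infinity (first case), or $\|\Phi(\cdot+i\eta)\|_\sigma\to0$ as $|\eta|\to\infty$ (other two cases). For $p=q=2$ and $1\le\rho<\infty$, the Schatten $\rho$-norm is given by the same formula with $r$ replaced everywhere by $\rho$.*

**(d)** *Let $\alpha=\beta=1$.*

1. *If $q<p$, it is bounded only for $\varphi=0$.*
2. *If $p\le\min(1,q)$, then $\|S_\varphi\|\asymp\|e^{-\xi^2/2}\varphi(\xi+i\eta)\|_{q,\infty}$.*
3. *If $1\le p\le q$, it is bounded if and only if (2) holds for a tempered distribution $m$ with $\sup_y\|e^{-2x^2}m(x+y)\|_{M_{p,q}}<\infty$. This supremum is comparable to $\|S_\varphi\|$.*

The criterion of [1] is the case $p=q=2$ of (d3). Part (d) is in substance modulation space theory (cf. [5]) and is included to complete the list. To my knowledge, parts (a)–(c) and the three results below are new.

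Part (b) settles the question about $\mathscr F^p$.

**Corollary 2.** *For $0<p<\infty$ with $p\ne2$, the operator $S_\varphi$ is bounded on $\mathscr F^p$ if and only if $\varphi$ is constant.*

The Fock–Sobolev space $F^{s,2}$ is $F^2_{1,v}$ with $v=(1+|z|)^s$; see [2]. Let $\|\cdot\|_{\mathcal M}$ be the pointwise multiplier norm of the ordinary Sobolev space $H^s(\mathbb R^n)$. Fix $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $[-1,1]^n$.

**Theorem 3.** *Let $s\ge0$. Then $S_\varphi$ is bounded on $F^{s,2}$ if and only if (2) holds for some $m\in L^\infty$ with*
$$\sup_{y\in\mathbb R^n}\Big\|\chi(x)\,m\Big(y+\frac{x}{1+|y|}\Big)\Big\|_{\mathcal M}<\infty.$$
*This supremum is comparable to $\|S_\varphi\|$. For $s>n/2$, the $\mathcal M$-norm may be replaced by the $H^s$-norm.*

### The general theorem

Let $Q$ be a holomorphic polynomial of degree at most $2$ on $\mathbb C^{2n}$. Let $L:\mathbb C^{2n}\to\mathbb C^d$ be complex linear and onto, and let $\varphi$ be entire on $\mathbb C^d$. Consider
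$$T_K:F^p_{\alpha,v}\to F^q_{\beta,w},\qquad K=e^Q\,(\varphi\circ L).$$
Put
$$E(z,u)=\frac{\beta|z|^2}2+\frac{|u|^2}{2\alpha}-\operatorname{Re}Q(z,u),\qquad
k(z,u)=K(z,u)\,e^{-\frac{\beta|z|^2}2-\frac{|u|^2}{2\alpha}}\,\frac{w(z)}{v(\bar u/\alpha)}.$$

Call $E$ *admissible* if it is bounded below on each fibre of $L$. In that case the points that minimize $E$ on their own fibre form a real affine subspace $\Gamma$. Define real subspaces of $\mathbb C^n$ by
$$X=\{a:\Gamma+(a,0)=\Gamma\},\qquad Y=\{b:\Gamma+(0,b)=\Gamma\}.$$
Fix full lattices $G_1\subset X$ and $G_2\subset Y$, and let $G=G_1\times G_2$. The *slice* at $\theta=(z,u)\in\mathbb C^{2n}$ and its norm are
$$M_\theta=\big(k(z+a,u+b)\big)_{a\in G_1,\,b\in G_2},\qquad N(\theta)=\|M_\theta\|_{\ell^p\to\ell^q}.$$
The norm of an infinite matrix is the supremum over its finite submatrices. Thus $N$ is lower semicontinuous and $G$-periodic. Affine spaces carry Lebesgue measure, which is a unit mass in dimension zero.

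**Theorem 4.** *If $E$ is not admissible, $T_K$ is bounded only for $\varphi=0$. If $E$ is admissible, then*
$$\|T_K\|\asymp\|N\|_{L^r(\Gamma/G)}.$$
*A bounded $T_K$ is compact if and only if $M_\theta$ is compact for every $\theta\in\Gamma$ and, when $r=\infty$, $N$ vanishes at infinity on $\Gamma/G$.*

*For $p=q=2$ and $1\le\rho<\infty$, the norm equivalence also holds with $r=\rho$ when $T_K$ and $M_\theta$ are measured in the Schatten $\rho$-norm.*

When $X=Y=\{0\}$, the theorem says simply that $\|T_K\|\asymp\|k\|_{L^r(\Gamma)}$. It covers Hankel kernels ($L=z+u$), weighted composition operators with affine maps ($L=z$), and Gaussian kernels in every dimension ($d=0$). For injective $L$ it is only a discretization, so it does not solve the problem on arbitrary kernels posed in [1].

## 2. Discretization

If $f=\sum f_\kappa z^\kappa$ and $g=\sum g_\kappa z^\kappa$ are entire, orthogonality gives
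$$\int_{|\omega|<R}g(\bar\omega)f(\omega)\,d\lambda=\sum_\kappa \kappa!\,f_\kappa g_\kappa\,c_\kappa(R),\qquad 0\le c_\kappa(R)\uparrow1 .$$
Hence $T_Ke_u=K(\cdot,u)$ for every entire $K$.

The integral is also unchanged when $f,g$ are replaced by $f(\cdot/\sqrt\alpha)$, $g(\sqrt\alpha\,\cdot)$. So dilating the two spaces reduces Theorem 4 to $\alpha=\beta=1$, with $K$ and $k$ composed with $(z,u)\mapsto(z/\sqrt\beta,\sqrt\alpha\,u)$. **In Sections 2 and 3 we assume $\alpha=\beta=1$** and write $F^p_v$ for $F^p_{1,v}$.

The next two lemmas are versions of the standard atomic decomposition and matrix reduction [7, 16, 10]. Put $\tilde f=fe^{-|z|^2/2}$. For uniformly separated sets $Z,U\subset\mathbb C^n$ let
$$C_Zf=(v(z)\tilde f(z))_{z\in Z},\qquad D_Uc=\sum_{u\in U}c_u\,\frac{e^{-|u|^2/2}}{v(\bar u)}\,e_u .$$
On the target space these maps are formed with $w$ in place of $v$.

**Lemma 5.** (a) *The maps $C_Z:F^p_v\to\ell^p$ and $D_U:\ell^p\to F^p_v$ are bounded. The bounds depend on $Z,U$ only through their separation constants. The spaces $F^p_v$ increase with $p$.*

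(b) *Let $\Lambda$ be a full lattice and $Z=\Lambda/J$, with $J$ a large integer. Then $D_{\bar Z}C_Z$ is invertible on $F^p_v$, and $\|f\|_{F^p_v}\lesssim\|C_Zf\|_p$ for all $f\in F^\infty_v$.*

*Proof.* For $\epsilon>0$, the $p$-triangle inequality (if $p\le1$) or Hölder's inequality (if $p>1$) gives
$$\Big\|\sum_{u\in U}|c_u|e^{-\epsilon|\cdot-\bar u|^2}\Big\|_{L^p}\lesssim\|c\|_p.\tag{3}$$
After multiplication by $v(z)e^{-|z|^2/2}$, the $u$-th term of $D_Uc$ is $O(|c_u|e^{-|z-\bar u|^2/4})$. So $D_U$ is bounded.

The entire function $\tau\mapsto f(z+\tau)e^{-\tau\cdot\bar z-|z|^2/2}$ has modulus $|\tilde f(z+\tau)|e^{|\tau|^2/2}$. For $j\in\mathbb Z^{2n}$, let $f^*_j$ be the supremum of
$$v\,e^{-|z|^2/2}\big(|f|+|\partial f-\bar zf|\big)$$
on $j+[-1,1]^{2n}$. The sub-mean value inequality and Cauchy's estimates give $\|f^*\|_p\lesssim\|f\|_{F^p_v}$. This proves the rest of (a).

For (b), note that $D_{\bar Z}C_Zf(z)=\sum_{\omega\in Z}f(\omega)e^{(z-\omega)\cdot\bar\omega}$. A constant multiple $Af(z)$ of this is a Riemann sum for the reproducing formula
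$$f(z)=\pi^{-n}\int f(\omega)e^{(z-\omega)\cdot\bar\omega}d\omega .$$
On the $j$-th cube, the $\omega$-gradient of the integrand, multiplied by $v(z)e^{-|z|^2/2}$, is $O(f_j^*e^{-|z-j|^2/4})$. By (3), $\|I-A\|\lesssim1/J$. For large $J$, the Neumann series therefore inverts $A$ on both $F^p_v$ and $F^\infty_v$.

If $f\in F_v^\infty$ and $C_Zf\in\ell^p$, then $Af\in F_v^p$. Hence $f=A^{-1}Af\in F^p_v$, with the stated bound. ∎

**Lemma 6.** *Let $K$ be any entire kernel.*

(a) *If $T_K$ has norm $B<\infty$ on the span of the $e_u$, then $\|k|_{Z\times U}\|_{\ell^p\to\ell^q}\lesssim B$ for all separated $Z,U$. In particular, $k$ is bounded.*

(b) *Let $Z=\Lambda_1/J$ and $U=\Lambda_2/J$, with $\Lambda_1,\Lambda_2$ full lattices and $J$ large. Suppose $k$ is bounded and $\mathbf M=k|_{Z\times U}$ has finite norm. Then (1) converges absolutely on $F^p_v$, and $T_K=A_1\mathbf MA_2$ with bounded maps $A_1,A_2$ independent of $K$. Moreover, $k|_{Z'\times U'}=C_{Z'}T_KD_{U'}$ on $\ell^p$ for all separated $Z',U'$.*

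*Proof.* The last identity always holds on finitely supported sequences. This gives (a).

In (b), for finitely supported $c$ we have $T_KD_Uc\in F^\infty_w$. Lemma 5(b) then gives
$$\|T_KD_Uc\|_{F^q_w}\lesssim\|\mathbf M\|\,\|c\|_p.\tag{4}$$
Evaluating at $z$ shows that $k(z,\cdot)|_U\in\ell^{p'}$. Lemma 5(b), applied to $K(z,\cdot)$ with the weight $1/v(\bar u)$, gives $k(z,\cdot)\in L^{p'}$.

By Hölder's inequality, (1) converges absolutely. By (3), any series $D_{U'}c$ with $c\in\ell^p$ may be integrated termwise. Montel's theorem and Fatou's lemma now extend (4) to all $c\in\ell^p$. Since $D_U$ is onto, $T_K$ is bounded. Take $A_1=(D_{\bar Z}C_Z)^{-1}D_{\bar Z}$ and $A_2=C_{\bar U}(D_UC_{\bar U})^{-1}$. ∎

We also need a fact about block matrices. The randomization is in the spirit of Luecking [8].

**Lemma 7.** *Every block matrix $\mathbf M=(M_{jl}):\ell^p\to\ell^q$ satisfies $\big\|(\|M_{jj}\|)_j\big\|_{r}\le\|\mathbf M\|$, with equality if it is block diagonal. The same holds for Schatten $\rho$-norms with $r=\rho\ge1$.*

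*Proof.* The upper bound for block diagonal matrices is Hölder's inequality. The lower bound is trivial if $r=\infty$.

Let $q<p$, let $c=(c_j)$ be finitely supported, and let the $\varepsilon_j$ be independent and uniform on the unit circle. Subharmonicity of $|\cdot|^q$ gives $\mathbb E|\sum_l\varepsilon_la_l|^q\ge|a_j|^q$ for all scalars $a_l$. Applying this in each row,
$$\sum_j\|M_{jj}c_j\|_q^q\le\mathbb E\|\mathbf M(\varepsilon_lc_l)_l\|_q^q\le\|\mathbf M\|^q\|c\|_p^q.$$
For finitely many $j$, choose $c_j$ nearly extremal for $M_{jj}$ with $\|c_j\|_p=\|M_{jj}\|^{r/p}$. Since $q+qr/p=r$, the claim follows.

For Schatten norms, the block diagonal part of $\mathbf M$ is the average of the matrices $(\bar\varepsilon_jM_{jl}\varepsilon_l)$, each of which has the same norm as $\mathbf M$. ∎

## 3. Proof of Theorem 4

We treat operator norms and Schatten norms together. Put $t=\min(1,q)$, so that $t\le r$.

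### Step 1. Geometry

Let $V=\ker L$ and let $E_2$ be the quadratic part of $E$. Admissibility is equivalent to the following two conditions:
$$E_2\ge0\text{ on }V;\qquad dE_\theta(h)=0\text{ for all }\theta\text{ and all }h\in V\text{ with }E_2(h)=0.\tag{5}$$

Suppose $T_K$ is bounded and $\varphi\ne0$. Then $k$ is bounded, by Lemma 6. If $\varphi(L\theta)\neq0$ and $h\in V$, it follows that $E(\theta+\ell h)\ge-C\log(2+|\ell|)$ for all real $\ell$. The left side is a polynomial of degree at most $2$ in $\ell$, so (5) holds at $\theta$. Such $\theta$ are dense, so $E$ is admissible.

Assume admissibility from now on. Then $\Gamma=\{\theta:dE_\theta|_V=0\}$. Let $V_+$ be a real complement in $V$ to the null space of $E_2|_V$. Every point of $\mathbb C^{2n}$ is uniquely $\theta+h$ with $\theta\in\Gamma$ and $h\in V_+$, and
$$E(\theta+h)=E(\theta)+E_2(h),\qquad E_2(h)\asymp|h|^2.\tag{6}$$

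Put $\Gamma_1=\Gamma\cap(X\times Y)^\perp$, so that $\Gamma=\Gamma_1+(X\times Y)$. By the definition of $X$ and $Y$, both coordinate projections are injective on $\Gamma_1$. Thus for $\theta=(z,u)$ and $\theta'=(z',u')$ in $\Gamma_1$,
$$|z-z'|\asymp|\theta-\theta'|\asymp|u-u'|.\tag{7}$$

Tile $\Gamma_1$ by a grid of unit cubes $I_j$, $j\in\mathbb Z^{\dim\Gamma_1}$, with centres $\theta_j$. Let $N_j$ be the supremum of $N$ on $I_j+(X\times Y)$.

### Step 2. Decay away from $\Gamma$

Let $\theta\in\Gamma$, $h\in V_+$ and $g=(a,b)\in G$. Put $W(z,u)=w(z)/v(\bar u)$. Since $\theta+g\in\Gamma$ and $Lh=0$, (6) gives
$$k(\theta+g+h)=k(\theta+g)\,e^{-E_2(h)}\,e^{i\operatorname{Im}[Q(\theta+g+h)-Q(\theta+g)]}\,\frac{W(\theta+g+h)}{W(\theta+g)}.$$
The phase is affine in $g$, so it is a function of $a$ plus a function of $b$. The last quotient is a function of $a$ times a function of $b$, each $O((1+|h|)^C)$.

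Hence $M_{\theta+h}$ is $e^{-E_2(h)}M_\theta$ multiplied on both sides by diagonal matrices of norm $O((1+|h|)^C)$. Therefore
$$N(\theta+h)\lesssim e^{-c|h|^2}N(\theta),\tag{8}$$
and $M_{\theta+h}$ is compact whenever $M_\theta$ is.

### Step 3. Suprema are controlled by averages

Fix $\theta\in\Gamma$. For $\tau\in\mathbb C^{2n}$, let $H(\tau)$ be the matrix with entries
$$K(\theta+g+\tau)\,e^{-\tau\cdot\overline{(\theta+g)}-|\theta+g|^2/2}\,W(\theta+g),\qquad g=(a,b)\in G.$$
These entries are holomorphic in $\tau$, and $H(0)=M_\theta$. For $|\tau|\le1$, the matrix $H(\tau)$ is obtained from $M_{\theta+\tau}$ by multiplying rows and columns by uniformly bounded factors.

For a finite submatrix $H'$ and a vector $c$, the function $\|H'(\tau)c\|_q^t$ is plurisubharmonic. So is the Schatten norm of $H'(\tau)$. Apply the sub-mean value inequality, take suprema over $H'$ and unit vectors $c$, and then use (8):
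$$N(\theta)^t\lesssim\int_{|\tau|\le1}N(\theta+\tau)^t\,d\tau\lesssim\int_{\Gamma\cap B(\theta,C)}N^t .$$

Let $\Pi$ be a fundamental parallelepiped for $G$ in $X\times Y$. For $t\le\sigma\le\infty$ and $\theta\in\Gamma_1$ put $A_\sigma(\theta)=\|N(\theta+\cdot)\|_{L^\sigma(\Pi)}$. The last estimate, periodicity and Hölder's inequality give
$$A_\sigma\lesssim N_j\ \text{ on }I_j,\qquad N_j^t\lesssim\int_{\Gamma_1\cap B(\theta_j,C)}A_\sigma^t .$$
These balls have bounded overlap and $t\le r$. Hence
$$\|A_\sigma\|_{L^r(\Gamma_1)}\asymp\|(N_j)\|_r\asymp\|N\|_{L^r(\Gamma/G)},\tag{9}$$
where the second equivalence is the case $\sigma=r$ of the first. Likewise, if one of $A_\sigma$, $(N_j)$ and $N|_{\Gamma/G}$ vanishes at infinity, so do the other two.

### Step 4. The lower bound

Suppose $T_K$ is bounded. Restrict $j$ to one residue class modulo $2$, and choose arbitrary points $(z_j,u_j)\in I_j+(X\times Y)$. By (7), the unions
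$$Z=\bigcup_j(z_j+G_1),\qquad U=\bigcup_j(u_j+G_2)$$
are disjoint unions and are separated, uniformly in these choices.

By Lemma 6, the block matrix $k|_{Z\times U}=C_ZT_KD_U$ has norm $O(\|T_K\|)$. Its diagonal blocks are the slices $M_{(z_j,u_j)}$. Apply Lemma 7, take the supremum over the choices, and sum over the residue classes. This gives $\|(N_j)\|_r\lesssim\|T_K\|$.

### Step 5. The upper bound

Suppose $(N_j)\in\ell^r$. By (8), $k$ is bounded.

Let $\Lambda_1$ be the sum of $G_1$ and a full lattice in $X^\perp$, and define $\Lambda_2$ similarly. Let $Z,U,\mathbf M$ be as in Lemma 6(b). Choose sets $\mathcal A$ and $\mathcal B$ of representatives for $Z/G_1$ and $U/G_2$ whose components in $X$ and $Y$, respectively, are bounded. Then $\mathbf M$ is the block matrix $(M_\theta)_{\theta\in\mathcal A\times\mathcal B}$.

Write each $\theta\in\mathcal A\times\mathcal B$ as $\theta'+h$, with $h\in V_+$ and $\theta'\in I_{j(\theta)}+(X\times Y)$. The component of $\theta'$ in $X\times Y$ is $O(1+|h|)$. With (8), this gives
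$$|\theta-\theta_{j(\theta)}|\lesssim1+|h|,\qquad N(\theta)\lesssim e^{-c|h|^2}N_{j(\theta)}.\tag{10}$$

Fix an integer $l\ge0$ and consider the $\theta$ with $l\le|h|<l+1$. Join two of them if they have the same first coordinate, the same second coordinate, or the same index $j(\theta)$. By (7) and (10), joined points are at distance $O(1+l)$. They lie in the lattice $Z\times U$, so this graph has degree $O((1+l)^{4n})$. It can therefore be properly coloured with $O((1+l)^{4n})$ colours.

The blocks of one colour occupy distinct block rows and distinct block columns, and they have distinct indices $j(\theta)$. By Lemma 7 and (10), they form a matrix of norm $O(e^{-cl^2}\|(N_j)\|_r)$. Summing over colours and over $l$,
$$\|\mathbf M\|^t\lesssim\sum_{l\ge0}(1+l)^{4n}e^{-ctl^2}\|(N_j)\|_r^t\lesssim\|(N_j)\|_r^t .$$
Lemma 6(b), Step 4 and (9) now prove the norm equivalences.

### Step 6. Compactness

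Suppose $T_K$ is bounded, the slices are compact, and $N_j\to0$. The last condition is automatic if $r<\infty$. Each single-colour matrix in Step 5 is then a norm limit of finite sums of compact blocks. The sum of these matrices converges in norm, so $\mathbf M$ and $T_K$ are compact.

Conversely, let $T_K$ be compact. Each slice has the form $C_ZT_KD_U$, so it is compact.

Suppose $N_j\not\to0$. Then there are points $(z_l,u_l)\in\Gamma$ whose $\Gamma_1$-components tend to infinity, and finitely supported unit vectors $c_l\in\ell^p$, such that $\|M_{(z_l,u_l)}c_l\|_q\ge\epsilon>0$. The functions $f_l=D_{u_l+G_2}c_l$ are bounded in $F^p_v$, and $\|T_Kf_l\|\gtrsim\epsilon$.

For fixed $z$, (7) shows that the distance from $(z,u_l)$ to $\Gamma$ tends to infinity. By (8),
$$w(z)e^{-|z|^2/2}|T_Kf_l(z)|\le N(z,u_l)\to0.$$
So $T_Kf_l$ has no norm convergent subsequence, a contradiction. ∎

## 4. Proof of Theorem 1

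We return to general $\alpha,\beta$ and take $Q=z\cdot u$ and $L=z-u$. Write $z=x+iy$, $u=x'+iy'$ and $z-u=\xi+i\eta$. Put
$$a=1/\alpha-1,\qquad b=\beta-1,\qquad\delta=a+b.$$
Expanding gives
$$2E=\xi^2-\eta^2+bx^2+ax'^2+(b+2)y^2+(a+2)y'^2.\tag{11}$$

If $\delta<0$, then $E$ is not admissible. The same holds if $\delta=0$ and $b\ne0$, since then $bx^2+ax'^2=b\,\xi\cdot(x+x')$. On the other hand, $\beta\ge\alpha$ implies $\delta\ge\alpha+1/\alpha-2\ge0$, with $\delta=0$ only for $\alpha=\beta=1$. So these inadmissible cases belong to (a), and two cases remain.

### The case $\delta>0$

Completing squares in (11),
$$2E=\mu\xi^2+\nu\eta^2+\frac{|bx+ax'|^2}{\delta}+\frac{|(b+2)y+(a+2)y'|^2}{\delta+4},$$
where $\mu=\frac{\beta-\alpha}{\alpha\delta}$ and $\nu=\frac{\beta-\alpha}{\alpha(\delta+4)}$ agree with the formulas in (c). Thus $E$ is admissible, and
$$\Gamma=\{bx+ax'=0,\ \ (b+2)y+(a+2)y'=0\}.$$
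The map $L:\Gamma\to\mathbb C^n$ is a real linear isomorphism, and $|k|=\Phi\circ L$ on $\Gamma$. In particular, if $S_\varphi$ is bounded then so is $\Phi$.

If $\beta<\alpha$, then $\mu,\nu<0$, and Liouville's theorem forces $\varphi=0$. This completes (a).

If $\alpha\neq1$ and $\beta\ne1$, then $X=Y=\{0\}$, so Theorem 4 gives $\|S_\varphi\|\asymp\|\Phi\|_{L^r}$. This is the first case of (c). For $\alpha=\beta$ we have $\Phi=|\varphi|$, and Liouville's theorem gives (b).

If $\beta=1$, then $X=\mathbb R^n$ and $Y=\{0\}$, so the slices are columns. If $\alpha=1$, then $X=\{0\}$ and $Y=\mathbb R^n$, so they are rows. With the lattice $\mathbb Z^n$ we get, for $\theta\in\Gamma$,
$$N(\theta)=\big\|(\Phi(L\theta+j))_{j\in\mathbb Z^n}\big\|_\sigma,$$
where $\sigma=q$ and $\sigma=p'$ respectively. In both cases $\sigma\ge t$, the variable $\eta$ parametrizes $\Gamma_1$, and $A_\sigma=\|\Phi(\cdot+i\eta)\|_{L^\sigma}$. So (9) gives the other two cases of (c).

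All these slices have rank at most one. The compactness and Schatten statements therefore follow from Theorem 4 and Step 3.

### The case $\alpha=\beta=1$

For use in Section 5 we allow a weight $v=w$. Now $2E=\xi^2+|y+y'|^2$, so $\Gamma=\{y+y'=0\}$ and $X=Y=\mathbb R^n$. Put
$$g_\eta(\tau)=e^{-\tau^2/2}\varphi(\tau+i\eta),\qquad v_\eta(x)=v(x+i\eta/2).$$
Then
$$k(x+i\eta/2,\,x'-i\eta/2)=e^{-i(x-x')\cdot\eta/2}\,g_\eta(x-x')\,\frac{v_\eta(x)}{v_\eta(x')},\tag{12}$$
$$g_\eta(\xi+i\eta')=e^{\eta'^2/2-i\xi\cdot\eta'}g_{\eta+\eta'}(\xi).\tag{13}$$
For $v=1$, the slices are therefore convolutions on $\mathbb Z^n$ with the sequences $\gamma=(g_\eta(\xi+j))_j$, up to unimodular row and column factors.

**(d1).** We use Hörmander's argument [6]. If $S_\varphi$ is bounded, so is each slice, and hence $\gamma\in\ell^q$. Test the slice on $J$ unit masses whose mutual distances tend to infinity. Since $q<\infty$, this gives $J^{1/q}\|\gamma\|_q\le CJ^{1/p}$ for all $J$. So every $\gamma$ vanishes, and $\varphi=0$.

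**(d2).** For $p\le\min(1,q)$, the norm of a matrix is the supremum of the $\ell^q$-norms of its columns. So $N=\|\gamma\|_q$, and (9) with $\sigma=q$ gives the claim.

**(d3).** Write $\|f\|_{L^p(v_\eta)}=\|v_\eta f\|_p$ and $\hat g(x)=\int g(\xi)e^{-2ix\cdot\xi}d\xi$. Part (d3) is the case $v=1$ of the next lemma.

**Lemma 8.** *Let $1\le p\le q\le\infty$. Then*
$$\|S_\varphi\|_{F^p_{1,v}\to F^q_{1,v}}\asymp B:=\sup_\eta\|f\mapsto g_\eta*f\|_{L^p(v_\eta)\to L^q(v_\eta)},$$
*where the norms are computed on bounded, compactly supported $f$. If $B<\infty$, then (2) holds for a tempered distribution $m$. Whenever (2) holds for such an $m$,*
$$\hat g_\eta(x)=(2\pi)^{n/2}e^{-2x^2}m(x-\eta/2).\tag{14}$$

*Proof.* By Theorem 4, $\|S_\varphi\|\asymp\sup_\Gamma N$. For $x\in[0,1]^n$ and $j\in\mathbb Z^n$,
$$(g_\eta*f)(x+j)=\int_{[0,1]^n}\sum_{l\in\mathbb Z^n}g_\eta(x+j-x'-l)f(x'+l)\,dx'.$$
Take weighted $\ell^q$-norms in $j$, and use (12) with Minkowski's and Hölder's inequalities. Taking the $L^q$-norm in $x$ then gives $B\le\sup_\Gamma N$.

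For the converse, (13) shows that convolution with $g_\eta(\cdot+i\eta')$ has norm $O(B)$ from $L^p(v_\eta)$ to $L^q(v_\eta)$ when $|\eta'|\le1$. By holomorphy, $g_\eta(\zeta)$ is the average of $g_\eta(\zeta+\tau-\tau')$ over $\tau,\tau'\in\mathbb C^n$ with $|\tau|,|\tau'|<1/4$. Insert this average in a finite sum
$$\sum_{j,l}d_j\,g_\eta(x+j-x'-l)\,c_l .$$
For fixed $\operatorname{Im}\tau$ and $\operatorname{Im}\tau'$, integration over the real parts produces
$$\int F_d\,\big(g_\eta(\cdot+i\eta')*F_c\big),\qquad \eta'=\operatorname{Im}(\tau-\tau').$$
Here $F_c$ equals $c_l$ on a ball of radius at most $1/4$ about $x'+l$ and vanishes elsewhere. The function $F_d$ is defined likewise about the points $x+j$. By Hölder's inequality, the sum is at most
$$CB\,\big\|(d_j/v_\eta(x+j))_j\big\|_{q'}\,\big\|(c_lv_\eta(x'+l))_l\big\|_p .$$
By (12), $\sup_\Gamma N\lesssim B$.

Formula (14) follows from (2) by translating $x$ and applying Fourier inversion.

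Finally, suppose $B<\infty$. Then $k$ is bounded, so (12) gives $|g_\eta(\xi)|\le C(1+|\xi|)^C$ uniformly in $\eta$. Define a distribution $m=(2\pi)^{-n/2}e^{2x^2}\hat g_0$.

By (13), $g_0$ is polynomially bounded on horizontal strips. A contour shift then shows that $g_0(\cdot+i\eta)$ has Fourier transform $e^{-2\eta\cdot x}\hat g_0$, when tested against $C_c^\infty$. Together with (13), this gives (14) for every $\eta$.

The $\hat g_\eta$ are bounded in $\mathcal S'$. So all translates of $m$ satisfy one fixed finite-order estimate on the unit ball, and a partition of unity shows that $m$ is tempered. Inverting (14) at $\eta=0$ gives (2) on $\mathbb R^n$, hence on $\mathbb C^n$. ∎

This completes the proof of Theorem 1.

## 5. Proof of Theorem 3

We use the standard estimates
$$\|h\|_\infty\lesssim\|h\|_{\mathcal M}\lesssim\|h\|_{C^{\lceil s\rceil}},\qquad \|h(R\,\cdot)\|_{\mathcal M}\le\max(R,1/R)^s\|h\|_{\mathcal M},\tag{15}$$
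and Strichartz's localization theorem [11]:
$$\|h\|_{\mathcal M}\asymp\sup_{x_0\in\mathbb R^n}\|\chi\,h(x_0+\cdot)\|_{\mathcal M}.\tag{16}$$

By Lemma 8, we may assume that (2) holds with $m$ tempered. Put
$$R_y=1+|y|,\qquad m_{y,R}(x)=m(y+x/R),\qquad A=\sup_y\|\chi\, m_{y,R_y}\|_{\mathcal M}.$$
For $v=(1+|z|)^s$ and $y=-\eta/2$ we have $v_\eta(\xi)\asymp R_y^s(1+|\xi|/R_y)^s$. Lemma 8, Plancherel's theorem and rescaling give
$$\|S_\varphi\|\asymp A':=\sup_y\big\|e^{-2x^2/R_y^2}\,m_{y,R_y}\big\|_{\mathcal M}.$$
It remains to show that $A\asymp A'$.

The functions $\chi e^{2x^2/R_y^2}$ are bounded in $C^{\lceil s\rceil}$, so $A\lesssim A'$. By (15), $A<\infty$ implies $m\in L^\infty$.

For the converse, fix $y,y'$ and put $\kappa=1+|y-y'|$, so that $\kappa^{-1}\le R_y/R_{y'}\le\kappa$. We claim that
$$\|\chi\,m_{y',R_y}\|_{\mathcal M}\lesssim\kappa^CA.\tag{17}$$

The support of $\chi(R_y(\cdot-y'))$ lies within bounded distance of $y'$, so $R_{y''}\asymp R_{y'}$ for all $y''$ in it. Take a smooth partition of unity at a small fixed multiple of the scale $1/R_{y'}$. It splits $\chi(R_y(\cdot-y'))$ into $O(\kappa^n)$ pieces. Each piece is supported where $\chi(R_{y''}(\cdot-y''))=1$, for one such $y''$.

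In the variable $R_{y''}(\cdot-y'')$, that piece has $C^{\lceil s\rceil}$-norm $O(\kappa^C)$. So its product with $m$ has $\mathcal M$-norm $O(\kappa^CA)$ in that variable. Rescaling by (15) and summing proves (17).

The translate of $e^{-2x^2/R_y^2}m_{y,R_y}$ by $x_0=R_y(y'-y)$ is
$$e^{-2(y'-y+x/R_y)^2}\,m_{y',R_y}(x).$$
On a fixed bounded neighbourhood of $\operatorname{supp}\chi$, this Gaussian factor has $C^{\lceil s\rceil}$-norm $O(e^{-|y-y'|^2})$. By (16) and (17),
$$A'\lesssim\sup_{y,y'}e^{-|y-y'|^2}(1+|y-y'|)^CA\lesssim A.$$

Finally, $H^s$ is an algebra for $s>n/2$. In that range the $\mathcal M$-norm and the $H^s$-norm are therefore equivalent on functions supported in $\operatorname{supp}\chi$. ∎
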